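\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Global solutions to the Krieger--Strain equation]{A short proof of global well-posedness for the Krieger--Strain equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger and Strain proved that for $0\le\alpha<2/3$ the equation
$$
\partial_t u=\left\{(-\triangle)^{-1}u\right\}\triangle u+\alpha u^2
$$
on $\R^3$ has a unique global, decaying solution in a weighted $H^2$ space for positive, radial, non-increasing data of any size. We give a short proof by a single Picard iteration, which converges in $L^{6/5}$ on time intervals of arbitrary length. No continuation argument or parabolic regularity theory is needed. The proof covers $0\le\alpha\le1$ and gives the decay rate $\|u(t)\|_{L^q}\lesssim t^{-1+1/q}$ for $1<q<3$.
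\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the Cauchy problem
\begin{equation}\label{eqn:model}
\partial_t u=a[u]\triangle u+\alpha u^2,\qquad u(0,x)=u_0(x),
\end{equation}
for $(t,x)\in[0,\infty)\times\R^3$, where $0\le\alpha\le1$ and
$$
a[u](x)\eqdef(-\triangle)^{-1}u(x)=\frac1{4\pi}\int_{\R^3}\frac{u(y)}{|x-y|}\,dy.
$$
Integrating the equation leads formally to the mass balance
\begin{equation}\label{eqn:mass}
\int_{\R^3}u(t,x)\,dx+(1-\alpha)\int_0^t\!\!\int_{\R^3}u(s,x)^2\,dx\,ds=\int_{\R^3}u_0(x)\,dx.
\end{equation}

Krieger and Strain \cite{KS} proposed \eqref{eqn:model} as a model for the homogeneous Landau equation with Coulomb interaction,
$$
\partial_tf=\sum_{i,j}\bar a_{ij}(f)\,\partial_i\partial_jf+f^2,
$$
whose diffusion matrix has trace $a[f]$. Their main result \cite[Theorems 1.1 and 1.3]{KS} is global well-posedness for large radial monotone data when $\alpha<2/3$. This is in sharp contrast with the blow-up of solutions to $\partial_tu=\triangle u+\alpha u^2$. Most of their proof is a local existence theory, built on a fundamental solution whose construction requires delicate H\"older estimates in time.

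Gressman, Krieger and Strain \cite{GKS} reached $\alpha<74/75$ by adding a non-local inequality to the same local theory. Gualdani and Guillen \cite{GG} obtained global smooth radial solutions for $\alpha=1$. They construct local solutions using an added viscosity and the De Giorgi--Nash--Moser and Schauder estimates, and continue them using barriers for the solution and for its mass function. For $\alpha=1$ without radial symmetry, Gualdani and Zamponi \cite{GZ} constructed weak solutions for even data. Bowman and Ji \cite{BJ} obtained global smooth solutions by the Fisher information method, with which Guillen and Silvestre \cite{GS} had ruled out blow-up for the Landau equation.

Our purpose is to prove the whole theorem of \cite{KS} (existence, regularity, uniqueness and decay) in a few pages. Write $\la x\ra=\sqrt{1+|x|^2}$. Equations are understood in the sense of distributions.

\begin{theorem}\label{thm:Main}
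Let $0\le\alpha\le1$ and $\delta>0$. Let $u_0\in L^1\cap L^{2+\delta}(\R^3)$ be positive, radial and non-increasing, with $\triangle(\la x\ra^{1/2}u_0)\in L^2(\R^3)$. Then \eqref{eqn:model} has exactly one solution such that
\begin{equation}\label{eqn:class}
u\in C([0,\infty);L^1\cap L^{2+\delta}\cap H^2),\qquad \la x\ra^{1/2}\triangle u\in C([0,\infty);L^2).
\end{equation}
This solution is positive, radial and non-increasing, it satisfies \eqref{eqn:mass}, and
\begin{equation}\label{eqn:decay}
\|u(t)\|_{L^q}\le C(q,u_0)\,(1+t)^{-1+\frac1q},\qquad 1<q<3.
\end{equation}
\end{theorem}

\begin{remark}
Both theorems of \cite{KS} are contained in this statement. They give decay without a rate, for $q\in(1,2]$ if $\alpha<1/2$ and for $q\in(1,3/2]$ if $\alpha<2/3$. The uniqueness above holds among all solutions satisfying \eqref{eqn:class}, whatever their sign or symmetry. We do not treat the unbounded data allowed in \cite{GG}, or the non-radial data of \cite{BJ}.
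\end{remark}

We write the right side of \eqref{eqn:model} as $Q(u,u)$, where
$$
Q(v,u)\eqdef a[v]\triangle u+\alpha vu,
$$
and iterate the map which sends $v$ to the solution of $\partial_tu=Q(v,u)$. Three facts make this work on any time interval.

First, the function $m=|\nabla a[u]|$ is a subsolution of a radial heat equation in four dimensions. This gives $u\lesssim|x|^{-1}\la x\ra^{-2}$ with a constant independent of $v$. Second, the singularity $|x|^{-1}$ is exactly the one that Hardy's inequality absorbs. The weighted $H^2$ estimate therefore becomes \emph{linear}, without any prior $L^\infty$ bound. Third, differences of solutions can be estimated in $L^{6/5}$. This avoids the logarithmic divergence that arises in \cite{KS} when they are measured in a weighted $L^2$ space.

The closest earlier work is \cite{GG}. The linearization $Q(v,u)$, the fact that it preserves monotonicity, and the key idea of applying the maximum principle to the mass function $4\pi|x|^2m$ all appear there for $\alpha=1$. From \cite{KS} we take the role of the bound $a[u]\approx\la x\ra^{-1}$ and the use of $\triangle a[u]\le0$ in $L^p$ estimates. The exponent $6/5$ also occurs in \cite{GGN}, as a threshold for stationary weak solutions. What we add are the second and third facts, the resulting global iteration, and the explicit barrier behind \eqref{eqn:decay}. No result of these papers is assumed. Apart from textbook facts about Sobolev spaces and the Newtonian potential, we use only J.-L.~Lions' theorem on linear evolution equations, stated as Theorem \ref{thm:Lions}.

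Throughout, $r=|x|$, $\rho=\la x\ra$, $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and $w_+=\max\{w,0\}$. Radial functions are identified with functions of $r$, and integrals without a domain are over $\R^3$. The constants implicit in $\lesssim$ and $\approx$ depend at most on $u_0$ and on the length $T$ of the time interval.

Section \ref{sec:finite} solves \eqref{eqn:model} on an arbitrary interval $[0,T]$. Section \ref{sec:global} adds the continuity in $L^1$ and the decay.

\section{Existence theory on bounded time intervals}\label{sec:finite}

Let $L^2_\rho\eqdef L^2(\R^3,\rho\,dx)$ and
$$
Y\eqdef\{g\in L^2_\rho:\triangle g\in L^2_\rho\},\qquad \|g\|_Y\eqdef\|(1-\triangle)g\|_{L^2_\rho}.
$$
For radial $f$ we put
$$
m[f](r)\eqdef\frac1{r^2}\int_0^rf(s)s^2\,ds,\qquad\text{and we set}\qquad N\eqdef\sup_{r>0}\,(1+r)^2m[u_0](r).
$$
This section is devoted to the following statement.

\begin{prop}\label{prop:finite}
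Let $\alpha$ and $u_0$ be as in Theorem \ref{thm:Main}, and let $T>0$ be arbitrary. Then $N<\infty$, and \eqref{eqn:model} has a positive, radial, non-increasing solution
$$
u\in C([0,T];Y)\cap C^1([0,T];L^{6/5})\qquad\text{with}\qquad m[u]\le N(1+r)^{-2}.
$$
Every solution with the same data that satisfies \eqref{eqn:class} on $[0,T]$ equals $u$.
\end{prop}

\subsection{Preliminary facts}\label{sec:facts}
Let $f\ge0$ be radial, bounded and integrable. Newton's formula \cite[Theorem 9.7]{LL} reads $a[f](r)=r\,m[f](r)+\int_r^\infty f(s)s\,ds$. Hence
\begin{equation}\label{eqn:Newton}
a[f](r)=\int_r^\infty m[f](s)\,ds,\qquad -\partial_ra[f]=m[f]\le\frac{a[f]}r .
\end{equation}
If $f$ is also non-increasing, the definition of $m[f]$ gives
\begin{equation}\label{eqn:mon}
f\le 3\,m[f]/r .
\end{equation}

The operator $(1-\triangle)^{-1}$ is convolution with $G=e^{-r}/(4\pi r)$. We have $\rho^{1/2}G\in L^1\cap L^2$, $\rho^{1/2}\nabla G\in L^1$, and $\rho(x)\le2\rho(x-y)\rho(y)$. So Young's convolution inequality shows that $1-\triangle$ maps $Y$ isometrically onto $L^2_\rho$, and that
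\begin{equation}\label{eqn:Y}
\|g\|_{H^2}+\|\rho^{1/2}g\|_\infty+\|\nabla g\|_{L^2_\rho}+\|\triangle g\|_{L^2_\rho}\lesssim\|g\|_Y .
\end{equation}

The initial datum belongs to $Y$. Indeed, $u_0\in L^2$, and $u_0\lesssim r^{-3}$ because $u_0$ is integrable and non-increasing. Thus $\rho^{1/2}u_0$ lies in $L^2$, hence by hypothesis in $H^2$, and the product rule gives $\triangle u_0\in L^2_\rho$. In particular $u_0$ is bounded, so $m[u_0]\lesssim\min\{r,r^{-2}\}$ and $N<\infty$.

We will often use Hardy's inequality $\|g/r\|_2\le2\|\nabla g\|_2$. Together with the Hardy--Littlewood--Sobolev bound $\|a[f]\|_6+\|\nabla a[f]\|_2\lesssim\|f\|_{6/5}$, it gives
$$
\|\rho^{-1/2}a[f]\|_3\le\|a[f]/r\|_2^{1/2}\,\|a[f]\|_6^{1/2}\lesssim\|f\|_{6/5}.
$$
Since $\frac13+\frac12=\frac56$, H\"older's inequality now yields, for $f,g$ of any sign or symmetry,
\begin{equation}\label{eqn:bilinear}
\|Q(f,g)\|_{6/5}\lesssim\|f\|_{6/5}\big(\|\triangle g\|_{L^2_\rho}+\|g\|_\infty\big).
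\end{equation}

The next lemma will give positivity, convergence and uniqueness.

\begin{lemma}\label{lem:compare}
Suppose that $0\le v\le K$, $w\in C^1([0,T];L^{6/5})$ and $f\in C([0,T];L^{6/5})$, and that $v(t)\in L^1$, $w(t)\in H^2$ and $\triangle w(t)\in L^2_\rho$ for each $t$. If
$$
\partial_tw\le Q(v,w)+f,\qquad w(0)\le0,
$$
then $\|w_+(t)\|_{6/5}\le e^{Kt}\int_0^t\|f(s)\|_{6/5}\,ds$.
\end{lemma}

\begin{proof}
Let $p=6/5$ and $a=a[v]$, and fix $t$. Define a convex function $F$ by $F(0)=0$ and $F'(s)=\min\{s_+^{p-1},s_+/\eps\}$. As $F'$ is Lipschitz and $w\in H^2$, we have $F(w)\in W^{2,1}$ and $F'(w)\triangle w\le\triangle F(w)$. The identity $\int a\triangle h=-\int vh$ extends from $h\in C_c^\infty$ to $h\in W^{2,1}$, because $a$ and $v$ are bounded. Therefore
$$
\int aF'(w)\triangle w\le-\int vF(w)\le0 .
$$
By \eqref{eqn:bilinear}, $a\triangle w\in L^p$. Letting $\eps\to0$, dominated convergence gives $\int a\,w_+^{p-1}\triangle w\le0$. Consequently
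$$
\frac1p\frac d{dt}\|w_+\|_p^p=\int w_+^{p-1}\partial_tw\le K\|w_+\|_p^p+\|f\|_p\|w_+\|_p^{p-1}.
$$
Apply Gronwall's inequality to $(\|w_+\|_p^p+\eta)^{1/p}$ and let $\eta\downarrow0$.
\end{proof}

Finally we recall the standard existence theorem for linear equations; see \cite[Theorem 10.9]{B} and \cite[Chapter III]{S}.

\begin{theorem}[J.-L.~Lions]\label{thm:Lions}
Let $V\subset\mathcal H$ be real separable Hilbert spaces, with dense and continuous inclusion. Let $B(t;\cdot,\cdot)$, $t\in[0,T]$, be bilinear forms on $V$, measurable in $t$, such that for some $c,C>0$
$$
|B(t;z,\zeta)|\le C\|z\|_V\|\zeta\|_V,\qquad B(t;z,z)\ge c\|z\|_V^2-C\|z\|_{\mathcal H}^2 .
$$
For each $z_0\in\mathcal H$ there is a unique $z\in C([0,T];\mathcal H)\cap L^2(0,T;V)$ with $z(0)=z_0$ and $\frac d{dt}(z,\zeta)_{\mathcal H}=-B(t;z,\zeta)$ for all $\zeta\in V$. Moreover $\|z\|_{\mathcal H}^2$ is absolutely continuous, with derivative $-2B(t;z,z)$.
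\end{theorem}

\subsection{The iteration}
Let $\phi(x)\eqdef(1-|x|^2)_+^2$. Given $\Lambda>0$, let $\K$ be the set of $v\in C([0,T];L^{6/5})$ such that, for each $t$, the function $v(t)$ belongs to $Y$, is radial and non-increasing, and satisfies
\begin{align}
v(t,x)&\ge u_0(R)\,e^{-13Nt}\phi(x/R)\quad\text{for all }R\ge1,\label{K1}\\
m[v(t)](r)&\le N(1+r)^{-2},\label{K2}\\
\|v(t)\|_Y&\le e^{\Lambda t}\|u_0\|_Y .\label{K3}
\end{align}
The time-independent function $u_0$ belongs to $\K$. The set $\K$ is closed in $C([0,T];L^{6/5})$; for \eqref{K3} this follows from the weak compactness of balls in $Y$.

\begin{lemma}[Key Lemma]\label{lem:key}
There is $\Lambda=\Lambda(u_0,T)$ such that for every $v\in\K$ the problem
\begin{equation}\label{eqn:linear}
\partial_tu=Q(v,u),\qquad u(0)=u_0,
\end{equation}
has a solution $u=\Phi(v)$ in $\K\cap C([0,T];Y)\cap C^1([0,T];L^{6/5})$.
\end{lemma}

The proof occupies Sections \ref{sec:linear}--\ref{sec:higher}. We first construct $u$, and then verify the conditions defining $\K$ one at a time. The number $\Lambda$ is chosen in the last step. \emph{Implicit constants never depend on $\Lambda$ or $v$.} Constants that may also depend on $\Lambda$ are written $C_\Lambda$.

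Fix $v\in\K$ and write $a=a[v]$. By \eqref{K1}--\eqref{K3} we have $0<v\le C_\Lambda$ and $\|v(t)\|_1\le4\pi N$. Also $a\ge\frac1{4\pi(1+r)}\int_{|y|\le1}v\,dy$. Combining this with \eqref{K1} for $R=1$, and \eqref{K2} with \eqref{eqn:Newton} and \eqref{eqn:mon}, we get
\begin{equation}\label{eqn:coeff}
\frac1\rho\lesssim a\le\frac N{1+r},\qquad|\nabla a|\le\frac N{(1+r)^2},\qquad\rho v\le\frac{3N}r .
\end{equation}

\subsection{Solving the linear problem}\label{sec:linear}
We apply Theorem \ref{thm:Lions} to the unknown $z=(1-\triangle)u$, with $\mathcal H=L^2_\rho$, $V=L^2_\rho\cap H^1$ and $\|z\|_V^2=\|z\|_{L^2_\rho}^2+\|\nabla z\|_2^2$. For $z,\zeta\in V$ put $u=(1-\triangle)^{-1}z\in Y\cap H^3$ and
$$
B(t;z,\zeta)\eqdef-\int Q(v,u)\,\rho\zeta-\int\nabla Q(v,u)\cdot\nabla(\rho\zeta).
$$
This is measurable in $t$, since $v$ is continuous in $L^{6/5}$ and weakly continuous in $Y$. From $\triangle u=u-z$ we find
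$$
\nabla Q(v,u)=-a\nabla z+E,\qquad E\eqdef a\nabla u+(\triangle u)\nabla a+\alpha v\nabla u+\alpha u\nabla v .
$$
By \eqref{eqn:coeff}, and by Hardy's inequality for $u$ and $\nabla u$,
$$
\|\rho\,Q(v,u)\|_2+\|\rho E\|_2\lesssim S,\qquad S\eqdef\|u\|_Y+\|\rho u\nabla v\|_2 .
$$
As $|\nabla\rho|\le1\le\rho$, it follows that
\begin{equation}\label{eqn:form}
\Big|B(t;z,\zeta)-\int\rho a\,\nabla z\cdot\nabla\zeta\Big|\lesssim\|\nabla z\|_2\|\zeta\|_2+S\|\zeta\|_V .
\end{equation}
Now $\rho a\approx1$ and $\|z\|_2\le\|z\|_{L^2_\rho}\le S$. So there are $c,C>0$, depending only on $u_0$ and $T$, such that
\begin{equation}\label{eqn:Garding}
B(t;z,z)\ge c\|z\|_V^2-CS^2 .
\end{equation}
By \eqref{eqn:Y} we have $\|\rho u\nabla v\|_2\le\|\rho^{1/2}u\|_\infty\|\nabla v\|_{L^2_\rho}\le C_\Lambda\|u\|_Y$, and so $S\le C_\Lambda\|z\|_{L^2_\rho}$. Thus \eqref{eqn:form} and \eqref{eqn:Garding} give the hypotheses of Theorem \ref{thm:Lions}.

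Let $z$ be the solution with $z_0=(1-\triangle)u_0$, and from now on let $u=(1-\triangle)^{-1}z\in C([0,T];Y)$. It is radial, by uniqueness and rotation invariance. For $\psi\in C_c^\infty$, the choice $\zeta=\rho^{-1}(1-\triangle)^{-1}\psi$ gives $\frac d{dt}\int u\psi=\int Q(v,u)\psi$. So $u$ solves \eqref{eqn:linear}. The bounds above and \eqref{eqn:bilinear} show that
\begin{equation}\label{eqn:ut}
\partial_tu\in L^2(0,T;H^1)\cap C([0,T];L^{6/5}).
\end{equation}

\subsection{The lower bound}
The function $\phi$ is $C^{1,1}$ with compact support, and for $r<1$
$$
\triangle\phi+13\phi=1-6r^2+13r^4=(1-3r^2)^2+4r^4\ge0 .
$$
Let $\underline u$ denote the right side of \eqref{K1}. Since $R\ge1$ and $a\le N$,
$$
\partial_t\underline u=-13N\underline u\le-13a\underline u\le a\triangle\underline u\le Q(v,\underline u).
$$
Moreover $\underline u(0)\le u_0$, because $u_0$ is non-increasing. Lemma \ref{lem:compare} with $w=\underline u-u$ and $f=0$ shows that $u$ satisfies \eqref{K1}. In particular $u>0$.

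\subsection{Monotonicity}
Let $h=(\partial_ru)_+$. By Hardy's inequality, multiplication by $x/r$ preserves $H^1(\R^3)$. Hence $\partial_ru$, $h$ and $hx/r$ belong to $H^1$, and
$$
\nabla\cdot(hx/r)=\mathbf 1_{\{h>0\}}\triangle u .
$$
Using \eqref{eqn:ut} and integrating by parts, we obtain for almost every $t$
$$
\frac12\frac d{dt}\int h^2=-\int_{\{h>0\}}a(\triangle u)^2+\alpha\int hu\,\partial_rv+\alpha\int vh^2\le C_\Lambda\int h^2,
$$
because $u>0$ and $\partial_rv\le0$. Since $h(0)=0$, we conclude that $h=0$. So $u(t)$ is non-increasing.

\subsection{The upper bound}\label{sec:upper}
Write $m=m[u]$. As $\partial_r^2(ru)=r\triangle u$, we have $ru\in C([0,T];H^2(0,\infty))$. Hence $u$ and $r\partial_ru=\partial_r(ru)-u$ are bounded and continuous on $[0,T]\times(0,\infty)$, and they tend to zero as $r\to\infty$. It follows that $m$ is continuous on this set and $C^2$ in $r$. By \eqref{eqn:ut} it is $C^1$ in $t$.

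Since $-\triangle a=v$, equation \eqref{eqn:linear} can be written as
$$
\partial_tu=\nabla\cdot(a\nabla u-u\nabla a)-(1-\alpha)vu .
$$
Integration over the ball of radius $r$ gives
\begin{equation}\label{eqn:flux}
\partial_tm=a\,\partial_ru-u\,\partial_ra-(1-\alpha)\,m[vu].
\end{equation}
We now use $\alpha\le1$, the bound $-\partial_ra\le a/r$ from \eqref{eqn:Newton}, and $u=\partial_rm+2m/r$. The result is
\begin{equation}\label{eqn:sub}
\partial_tm\le a\Big(\partial_ru+\frac ur\Big)=a\Big(\partial_r^2m+\frac3r\partial_rm\Big).
\end{equation}
We state the resulting maximum principle for a moving barrier, since this will also give the decay.

\begin{lemma}\label{lem:barrier}
Let $A\ge N$, let $\ell\in C^1([0,T])$ be positive with $\ell(0)=1$, and let $\overline m=A(r+\ell(t))^{-2}$. Then either $m\le\overline m$ on $[0,T]\times(0,\infty)$, or there is a point $(t,r)$ of this set at which
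\begin{equation}\label{eqn:touch}
m>\overline m\qquad\text{and}\qquad\ell'\ge\frac{3a\ell}{r(r+\ell)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is bounded in $L^\infty\cap L^2$, we have $m\le C_\Lambda\min\{r,r^{-1/2}\}$. Also $m\le\overline m$ at $t=0$. So if $m-\overline m$ is positive somewhere, it attains a positive maximum at a point with $t>0$ and $0<r<\infty$. At that point $\partial_tm\ge\partial_t\overline m$, $\partial_rm=\partial_r\overline m$ and $\partial_r^2m\le\partial_r^2\overline m$. Then \eqref{eqn:sub} gives
$$
-\frac{2A\ell'}{(r+\ell)^3}=\partial_t\overline m\le a\Big(\partial_r^2\overline m+\frac3r\partial_r\overline m\Big)=-\frac{6Aa\ell}{r(r+\ell)^4},
$$
which is the second inequality in \eqref{eqn:touch}.
\end{proof}

Take $A=N$ and $\ell\equiv1$. Then \eqref{eqn:touch} is impossible because $a>0$. So $u$ satisfies \eqref{K2}.

\subsection{The weighted $H^2$ bound}\label{sec:higher}
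We now know that $u$ is non-increasing and satisfies \eqref{K2}. By \eqref{eqn:mon}, $\rho u\le3N/r$. Hardy's inequality therefore gives
$$
\|\rho u\nabla v\|_2\le3N\|\nabla v/r\|_2\lesssim\|v\|_Y,
$$
so that $S\lesssim\|u\|_Y+\|v\|_Y$. By the energy identity of Theorem \ref{thm:Lions} and \eqref{eqn:Garding},
$$
\frac d{dt}\|u\|_Y^2\le C_0\big(\|u\|_Y^2+\|v\|_Y^2\big),
$$
where $C_0$ depends only on $u_0$ and $T$. We choose $\Lambda=C_0$ and put $y(t)=e^{2\Lambda t}\|u_0\|_Y^2$. As $\|v\|_Y^2\le y$, the function $d=\|u\|_Y^2-y$ satisfies $d'\le\Lambda d$ and $d(0)=0$. Hence $d\le0$, which is \eqref{K3} for $u$. This proves Lemma \ref{lem:key}. \qed

\subsection{Convergence of the iterates}
Let $v_1,v_2\in\K$ and $w=\Phi(v_1)-\Phi(v_2)$. Then
$$
\partial_tw=Q(v_1,w)+Q(v_1-v_2,\Phi(v_2)),\qquad w(0)=0 .
$$
Lemma \ref{lem:compare} applied to $\pm w$, together with \eqref{eqn:bilinear} and \eqref{K3}, gives
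\begin{equation}\label{eqn:contract}
\|\Phi(v_1)(t)-\Phi(v_2)(t)\|_{6/5}\le C_\Lambda\int_0^t\|v_1(s)-v_2(s)\|_{6/5}\,ds .
\end{equation}
Set $u^{(0)}=u_0$ and $u^{(j+1)}=\Phi(u^{(j)})$. By \eqref{eqn:contract}, the norm of $u^{(j+1)}-u^{(j)}$ in $C([0,T];L^{6/5})$ is $O((C_\Lambda T)^j/j!)$. So the iterates converge to some $u\in\K$, and $u=\Phi(u)$ by \eqref{eqn:contract}. By Lemma \ref{lem:key}, $u$ solves \eqref{eqn:model} and has the regularity and the bounds asserted in Proposition \ref{prop:finite}.

\subsection{Uniqueness}
Let $\tilde u$ be a solution of \eqref{eqn:model} that satisfies \eqref{eqn:class} on $[0,T]$. By \eqref{eqn:bilinear}, $\tilde u\in C^1([0,T];L^{6/5})$. The difference $w=u-\tilde u$ solves
$$
\partial_tw=Q(u,w)+Q(w,\tilde u),\qquad w(0)=0 .
$$
Lemma \ref{lem:compare} and \eqref{eqn:bilinear} give $\|w(t)\|_{6/5}\le C\int_0^t\|w(s)\|_{6/5}\,ds$, with $C$ depending on $u$, $\tilde u$ and $T$. Hence $w=0$, and Proposition \ref{prop:finite} is proved. \qed

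\section{Global existence and decay}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Fix $T>0$ and let $u=\Phi(u)$ be the solution constructed above. Everything in Section \ref{sec:upper} applies with $v=u$ and $a=a[u]$.

\emph{Continuity in $L^1$.} By \eqref{eqn:coeff},
$$
r^2\,|a\,\partial_ru-u\,\partial_ra|\le N\big(r|\partial_ru|+u\big).
$$
The right side is bounded and tends to zero as $r\to\infty$. Multiply \eqref{eqn:flux} by $4\pi r^2$, integrate in time, and let $r\to\infty$. This gives \eqref{eqn:mass}, so $\int u(t)$ is finite and continuous in $t$. Since $u$ is positive and continuous in $(t,x)$, dominated convergence now yields
$$
\|u(t)-u(s)\|_1=2\int(u(s)-u(t))_++\int u(t)-\int u(s)\longrightarrow0\qquad\text{as }t\to s .
$$
Together with $u\in C([0,T];Y)$ and $H^2\subset L^{2+\delta}$, this proves \eqref{eqn:class} on $[0,T]$. By the uniqueness in Proposition \ref{prop:finite}, the solutions obtained for different $T$ agree. They define a global solution, which is the only one satisfying \eqref{eqn:class}.

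\emph{Decay.} We apply Lemma \ref{lem:barrier} with $A=4N$ and $\ell(t)=(1+Nt)^{1/3}$. Suppose that \eqref{eqn:touch} holds at some point. There $4N(r+\ell)^{-2}<m\le Nr^{-2}$, so $r<\ell$. Since now $v=u$, \eqref{eqn:Newton} gives $a/r\ge m>4N(r+\ell)^{-2}$. Therefore
$$
\frac N{3\ell^2}=\ell'\ge\frac{3a\ell}{r(r+\ell)}>\frac{12N\ell}{(r+\ell)^3}>\frac{3N}{2\ell^2},
$$
a contradiction. As $T$ was arbitrary, $m\le4N(r+\ell)^{-2}$ for all times, and \eqref{eqn:mon} gives
$$
u(t,x)\le\frac{12N}{r\,(r+\ell(t))^2} .
$$
For $1<q<3$ the $L^q(\R^3)$ norm of the right side equals $C(q)N\ell(t)^{-3+3/q}$, with $C(q)<\infty$. This proves \eqref{eqn:decay}.
\end{proof}

\end{document}
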